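\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\theenumi}{\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbb{R}}

\title{On the forward drift beneath steady water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ehrnstr\"om's theorem on the forward drift of particles in steady periodic water waves of non-positive vorticity. Its three assertions all follow from one identity, whose sign is determined by Green's formula. The argument needs no bound on the slope or the amplitude: for every non-positive vorticity the drift is positive on the bed and increases strictly up to the surface.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this note is the slow transport of water by a periodic wave travelling over a flat bed. A particle does not return to its starting point when a wave has passed, and one would like to know the direction of its displacement and how the displacement varies with depth.

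For irrotational waves the question goes back to Stokes \cite{Stokes}, and exact results are found in \cite{Ursell,Constantin,CS10,OS}. In that case the time a particle needs to traverse one period of its streamline is, after a conformal change of variables, an integral mean of an analytic function. Its monotonicity can then be deduced from Hardy's convexity theorem \cite{OConstantin,LiYang}. This route is closed when vorticity is present.

For waves with a vorticity function $\gamma$, in the setting recalled in Section~\ref{sec:formulation}, Ehrnstr\"om \cite[Theorem~4.1]{E} proved the following.
\begin{itemize}
\item[(A)] When $\gamma\le 0$, the particles drift forward, and no trajectory above the bed is closed.
\item[(B)] When $\gamma=0$ and the slope of the surface is at most $1/\sqrt3$, the drift grows strictly from the bed to the surface.
\item[(C)] When $\gamma<0$, the conclusion of (B) holds for waves near the bifurcation point of \cite{CS04}.
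\end{itemize}
Each part has its own proof there. For (A) a flux estimate is combined with the Cauchy--Schwarz inequality, and (C) is obtained by perturbation from a laminar flow. Most of the work lies in (B), which rests on the monotonicity of the horizontal velocity along every streamline. That property is known at the surface by a theorem of Varvaruca \cite{Varvaruca}, and is carried into the fluid by a maximum principle for the twice differentiated hodograph equation. (For a rotational version, attributed to Basu and requiring signs on both $\gamma$ and $\gamma'$, see \cite[Lemma~4.3]{ZLX}.)

We obtain (A), (B) and (C) together, by showing that the drift is positive and strictly increasing whenever $\gamma\le0$. The idea is that on any one streamline Bernoulli's law makes the relative speed a monotone function of the dynamic pressure. If that function of the pressure, and not the speed itself, is extended into the fluid, then Green's formula produces the integral of a square. We need neither a hodograph equation nor a conformal map, and no earlier theorem on water waves. Beyond calculus, only the classical maximum principle with its boundary point lemma and interior regularity for Poisson's equation are used, and these serve only to make the inequalities strict.

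Section~\ref{sec:formulation} fixes the notation, and the whole proof is contained in Sections~\ref{sec:pressure} and~\ref{sec:forward}. Two examples follow in Section~\ref{sec:trajectories}, and Section~\ref{sec:comments} discusses the hypotheses.

\section{Mathematical formulation}\label{sec:formulation}

The setting is that of \cite{E}. In a frame moving with the wave speed $c>0$ the water occupies
\[
\Omega\equiv\{(x,y)\colon -d<y<\eta(x)\},
\]
where $\eta\in C^3(\R)$ is even and $2\pi$-periodic, $\eta>-d$, and $\eta'<0$ in $(0,\pi)$. The \emph{stream function} $\psi\in C^2(\overline\Omega)$ is even and $2\pi$-periodic in $x$, and solves
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta\psi=-\gamma(\psi) & \text{in }\Omega,\\
|\nabla\psi|^2+2gy=C & \text{on } y=\eta(x),\\
\psi=0 & \text{on } y=\eta(x),\\
\psi=-p_0 & \text{on } y=-d.
\end{cases}
\end{equation}
Here $g>0$, $C$ and $p_0<0$ are constants, and $\gamma\in C^1([0,-p_0])$. The velocity $(u,v)$ is given by
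\[
\psi_x=-v,\qquad \psi_y=u-c,
\]
and it is assumed that $\psi_y<0$ in $\overline\Omega$. The frame at rest is fixed by Stokes' condition on the bed,
\begin{equation}\label{eq:stokes}
\int_{-\pi}^{\pi}u(x,-d)\,dx=0.
\end{equation}

For $p\in[p_0,0]$ the \emph{streamline} $\psi=-p$ is a graph $y=\sigma(x,p)$, with
\[
\sigma_x=-\frac{\psi_x}{\psi_y},\qquad \sigma_p=-\frac1{\psi_y}=\frac1{c-u}>0 .
\]
Thus $p$ increases from the bed to the surface. In the moving frame a particle obeys $(\dot x,\dot y)=(\psi_y,-\psi_x)$, so it runs along a streamline from right to left. Let $S_p$ be the part of the streamline over $[-\pi,\pi]$, \emph{oriented in this direction}, and let $\Omega_p$ be the region between $S_p$ and the bed. Time derivatives and time integrals along the motion are
\[
\dot f=\psi_yf_x-\psi_xf_y,\qquad
\int_{S_p}f\,dt=\int_{-\pi}^{\pi}f(x,\sigma(x,p))\,\sigma_p(x,p)\,dx,
\]
and the substitution $y=\sigma(x,r)$ gives
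\begin{equation}\label{eq:fubini}
\int_{\Omega_p}f\,dA=\int_{p_0}^{p}\int_{S_r}f\,dt\,dr .
\end{equation}

A particle traverses one period of its streamline in the time
\[
\tau(p)\equiv\int_{S_p}dt=\int_{-\pi}^{\pi}\frac{dx}{c-u(x,\sigma(x,p))}.
\]
Its position in the frame at rest is $(X,Y)=(x+ct,y)$, so that for all $t$
\begin{equation}\label{eq:drift}
X(t+\tau)-X(t)=c\tau-2\pi,\qquad Y(t+\tau)=Y(t).
\end{equation}
We call $D(p)\equiv c\tau(p)-2\pi$ the \emph{drift}. The mean drift velocity $c-2\pi/\tau$ has the same sign as $D$ and is also an increasing function of $\tau$, so the results below hold for either measure.

\section{Streamlines and the dynamic pressure}\label{sec:pressure}

This section contains one lemma, valid for any $\gamma$. Let $\Gamma$ be a primitive of $\gamma$, and put
\begin{equation}\label{eq:defs}
w\equiv\frac1{|\nabla\psi|^{2}},\qquad
\theta\equiv-\arctan\frac{\psi_x}{\psi_y},\qquad
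P\equiv-\frac{|\nabla\psi|^2}{2}-\Gamma(\psi).
\end{equation}
These functions are periodic in $x$ and belong to $C^1(\overline\Omega)$. The angle $\theta$ is the inclination of the streamlines, and it vanishes on the bed. By Bernoulli's law $P$ is, up to a constant, the \emph{dynamic pressure}, that is, the pressure plus $gy$.

\begin{lem}[The inclination]\label{lemma:angle}\
\begin{enumerate}
\item\label{item:CR} In $\overline\Omega$ we have
\begin{equation}\label{eq:CR}
wP_x=\theta_y,\qquad wP_y=-\theta_x .
\end{equation}
\item\label{item:bed} On the bed, $\theta_y=u_x/(c-u)<0$ for $x\in(0,\pi)$.
\end{enumerate}
\end{lem}

Neither part is new. The system \eqref{eq:CR} is a form of the steady Euler equations, and the resulting elliptic equation for $\theta$ is a main tool of Hamel and Nadirashvili \cite{HN}; see also \cite{GXX}. Part~\ref{item:bed} is one of the nodal properties in \cite{CS04}.

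\begin{proof}[Proof of Lemma~\ref{lemma:angle}]
i) We have $\nabla\theta=w(\psi_x\nabla\psi_y-\psi_y\nabla\psi_x)$, while $\Gamma'(\psi)=-\Delta\psi$ gives
\[
P_x=\psi_x\psi_{yy}-\psi_y\psi_{xy},\qquad
P_y=\psi_y\psi_{xx}-\psi_x\psi_{xy}.
\]

ii) By \eqref{eq:CR}, in the sense of distributions,
\[
\Delta\theta=w_yP_x-w_xP_y=w^{-1}\nabla w\cdot\nabla\theta ,
\]
and the coefficient $w^{-1}\nabla w$ is bounded. Since $\Delta\psi\in C^1$, the second derivatives of $\psi$ are locally H\"older continuous. Hence so is the right-hand side, and $\theta\in C^2(\Omega)$ \cite[Chapter~4]{GT}. In the half-period $0<x<\pi$ the function $\theta$ vanishes on the bed and, by symmetry, on both sides, while $\theta=\arctan\eta'<0$ on the surface. The strong maximum principle gives $\theta<0$ inside, and Hopf's lemma gives $\theta_y<0$ on the bed \cite[Theorem~3.5 and Lemma~3.4]{GT}. There $\psi_x=0$, so $\theta_y=-\psi_{xy}/\psi_y=u_x/(c-u)$.
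\end{proof}

\section{The forward drift}\label{sec:forward}

We now state the main result and the identity behind it, and then prove both.

\begin{thm}\label{thm:forward}
Let $\gamma\le0$.
\begin{enumerate}
\item The drift increases strictly from the bed to the surface: $D'(p)>0$ for $p_0<p\le0$.
\item Every particle drifts forward: $D(p)>0$ for $p_0\le p\le0$. No particle trajectory is closed.
\end{enumerate}
\end{thm}

The first part contains (B) and (C), and the second contains (A).

\begin{lem}\label{lemma:period}
For arbitrary $\gamma$ and $p_0\le p\le 0$,
\begin{equation}\label{eq:period}
\tau'(p)=2\int_{S_p}w\,d\theta-\gamma(-p)\int_{S_p}w\,dt .
\end{equation}
Moreover,
\begin{equation}\label{eq:sign}
\int_{S_p}w\,d\theta>0\qquad\text{for }p_0<p\le0 .
\end{equation}
\end{lem}

Formula \eqref{eq:period} is a case of the expression, in terms of curvature and curl, for the derivative of the period of a planar flow; compare Diliberto's theorem in \cite{Chicone}. The inequality \eqref{eq:sign} for arbitrary vorticity is, to our knowledge, new.

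\begin{proof}[Proof of Lemma~\ref{lemma:period}]
By \eqref{eq:defs}, $\nabla w=2w^2(\nabla P+\gamma\nabla\psi)$, and by \eqref{eq:CR}, $w\nabla P\cdot\nabla\psi=-\dot\theta$. Therefore
\[
\nabla\cdot(-w\nabla\psi)=\gamma w-\nabla w\cdot\nabla\psi=2w\dot\theta-\gamma w .
\]
The upward flux of $-w\nabla\psi$ through $S_p$ equals $\tau(p)$, because
$-w\nabla\psi\cdot(-\sigma_x,1)=-1/\psi_y$.
The fluxes through the two sides of $\Omega_p$ cancel by periodicity. So the divergence theorem and \eqref{eq:fubini} yield
\[
\tau(p)-\tau(p_0)=\int_{p_0}^p\int_{S_r}(2w\dot\theta-\gamma w)\,dt\,dr .
\]
The inner integral is continuous in $r$, and \eqref{eq:period} follows.

To prove \eqref{eq:sign}, fix $p>p_0$ and set $b\equiv-\Gamma(-p)$. On $S_p$ we have, by \eqref{eq:defs},
\[
w=\frac1{2(b-P)},\qquad\text{and hence}\qquad m\equiv\max_{S_p}P<b .
\]
Let $F(s)\equiv1/(2(b-s))$ for $s\le m$, and continue $F$ along its tangent line for $s>m$. Then $F\in C^1(\R)$, $F'>0$, and $w=F(P)$ on $S_p$.

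Now integrate $F(P)\,d\theta$ counterclockwise around $\Omega_p$. The bed contributes nothing since $\theta=0$ there, the sides cancel, and the top is $S_p$ with its given orientation. Green's formula (which extends from smooth to $C^1$ functions $\theta$ by approximation) and \eqref{eq:CR} give
\begin{equation}\label{eq:square}
\int_{S_p}w\,d\theta
=\int_{\Omega_p}F'(P)\,(P_x\theta_y-P_y\theta_x)\,dA
=\int_{\Omega_p}\frac{F'(P)}{w}\,|\nabla\theta|^2\,dA .
\end{equation}
This is positive, since $\nabla\theta\ne0$ near $(\pi/2,-d)$ by Lemma~\ref{lemma:angle}~\ref{item:bed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
i) Since $\gamma\le0$ and $w>0$, Lemma~\ref{lemma:period} shows that $D'=c\tau'>0$ in $(p_0,0]$.

ii) By the first part it is enough to show that $D(p_0)>0$. We use the Cauchy--Schwarz inequality as in \cite{E}, but only on the bed, where $u$ is not constant by Lemma~\ref{lemma:angle}~\ref{item:bed}. In view of \eqref{eq:stokes},
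\[
(2\pi)^2<\int_{-\pi}^{\pi}\bigl(c-u(x,-d)\bigr)\,dx\int_{-\pi}^{\pi}\frac{dx}{c-u(x,-d)}=2\pi c\,\tau(p_0),
\]
which says that $D(p_0)>0$. Finally, \eqref{eq:drift} implies that $X(t)\to\infty$ as $t\to\infty$ for every particle, so no trajectory is closed.
\end{proof}

\section{The particle trajectories}\label{sec:trajectories}

By \eqref{eq:drift} each trajectory consists of copies of a single arc, each shifted horizontally by $D(p)$ from the one before. In two cases Lemma~\ref{lemma:period} says a little more about this shift.

\subsection{Irrotational waves}
For $\gamma=0$ we may take $\Gamma=0$, and then $w=-1/(2P)$ in the whole fluid. No modification of $F(s)=-1/(2s)$ is needed, and as $F'(P)=2w^2$, the identities \eqref{eq:period} and \eqref{eq:square} reduce to
\[
D'(p)=4c\int_{\Omega_p}\frac{|\nabla\theta|^2}{|\nabla\psi|^2}\,dA .
\]
This is an identity of Hardy--Stein type for the reciprocal of the complex velocity, written in the physical variables. It connects the present proof with the arguments by integral means in \cite{OConstantin,LiYang}.

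\subsection{Waves of constant vorticity}
Since $\theta=0$ on the bed, \eqref{eq:period} gives
\[
D'(p_0)=-c\gamma\int_{-\pi}^{\pi}\frac{dx}{(c-u(x,-d))^3}.
\]
For $\gamma>0$ the drift thus decreases as one leaves the bed, whatever the amplitude. Hence a wave of constant vorticity has a drift that increases from the bed to the surface if and only if $\gamma\le0$. The proof that $D(p_0)>0$ did not use the sign of $\gamma$, so the particles on the bed itself always drift forward.

\section{Some comments}\label{sec:comments}

The Bernoulli condition at the surface in \eqref{eq:problem} was never used. Theorem~\ref{thm:forward} therefore holds equally for waves with surface tension.

Symmetry and the monotonicity of the profile entered only through Lemma~\ref{lemma:angle}~\ref{item:bed}. Without them \eqref{eq:period} and \eqref{eq:square} remain valid, so that
\[
\tau'(p)\ge-\gamma(-p)\int_{S_p}w\,dt .
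\]
For $\gamma<0$ the drift is consequently strictly increasing for every periodic solution with $\psi_y<0$. This includes the laminar flows near the bifurcation point in (C), as well as waves with several crests in a period.

\end{document}
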